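\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\UT}{\mathbb{UT}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbU}{\mathbb{U}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Steinberg Relations]{An Elementary Proof of the\\ Generalized Steinberg Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $z\neq0,1$ be an element of a field $F$.
A theorem of Efrat, extending results of Tate and Wickelgren, realizes every list of Kummer elements $(z)_F$, $(1-z)_F$ as the superdiagonal of a canonical Galois cohomology class with values in a group of partial unipotent matrices.
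We prove this theorem by writing down a cocycle.
One matrix multiplication shows both that it is a cocycle and that its class is independent of the choices made.
The proof uses no fundamental groups, and it works under a weaker assumption on the coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $F$, a separable closure $F^\sep$, and a positive integer $m$ which is invertible in $F$.
Put $G=\Gal(F^\sep/F)$, and let $\mu_m\subseteq F^\sep$ be the group of $m$th roots of unity.
Every $z\in F^\times$ has a \textsl{Kummer element} $(z)_F\in H^1(G,\mu_m)$, which is the class of the cocycle $g\mapsto gu/u$ for any $u$ with $u^m=z$.
Tate \cite{Tate76} showed that these elements satisfy the \textsl{Steinberg relation}
\[
(1-z)_F\cup(z)_F=0,\qquad z\neq0,1.
\]

This relation can be stated in terms of matrices.
Write $\chi\colon G\to(\dbZ/m)^\times$ for the cyclotomic character, and $\dbU_n(\dbZ/m)$ for the group of unipotent upper-triangular $(n+1)\times(n+1)$-matrices over $\dbZ/m$, with the action
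\begin{equation}
\label{action}
{}^g(M_{ij})=\bigl(\chi(g)^{j-i}M_{ij}\bigr),\qquad g\in G.
\end{equation}
We identify $\mu_m$ with $\dbZ/m$ by a fixed group isomorphism $\lambda\colon\mu_m\to\dbZ/m$.
The superdiagonal entries then become $G$-equivariant homomorphisms $\pr_{i,i+1}\colon\dbU_n(\dbZ/m)\to\mu_m$.
The Steinberg relation says that some class in $H^1(G,\dbU_2(\dbZ/m))$ has superdiagonal $(1-z)_F,(z)_F$.

Wickelgren obtained analogous statements for certain longer lists: those in which $(1-z)_F$ occurs once and the other terms are $(z)_F$ \cite{Wickelgren12}, and those in which it occurs exactly at the two ends \cite{Wickelgren17}.
Efrat \cite{Efrat22} then treated all lists, as follows.
A list is given by a word $w=(a_1\cdots a_n)$ in the letters $x,y$.
Delete from the matrices in $\dbU_n(\dbZ/m)$ every entry $(i,j)$ for which the subword $(a_i\cdots a_{j-1})$ contains $y$ at least twice.
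The resulting partial matrices form a quotient $\dbU_w$ of $\dbU_n(\dbZ/m)$.

The purpose of this note is to give a short proof of Efrat's theorem.
Let $r\leq n$ be the largest number of consecutive letters $x$ in $w$.

\begin{mainthm}
Assume that $m$ is prime to $r!$.
Then each $z\in F\setminus\{0,1\}$ determines a canonical class $\rho_w^z\in H^1(G,\dbU_w)$ satisfying, for $1\leq i\leq n$,
\[
(\pr_{i,i+1})_*(\rho_w^z)=
\begin{cases}(z)_F,&\text{if }a_i=x,\\ (1-z)_F,&\text{if }a_i=y.\end{cases}
\]
\end{mainthm}

Here \textsl{canonical} means that the class depends on no auxiliary choice and is compatible with extensions of $F$.
The statement in \cite{Efrat22} assumes that $m$ is prime to $n!$ (this is somewhat relaxed in \cite[Remark 7.4]{Efrat22}), so it is contained in the one above.
For $w=(yx)$ we have $r=1$, and Tate's relation is obtained for even $m$ as well.
The version with profinite coefficients \cite[Theorem 7.1]{Efrat22} is proved in \S\ref{section on profinite}.

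The proof in \cite{Efrat22}, which builds on Wickelgren's, goes through the \'etale fundamental group of $\dbP^1\setminus\{0,1,\infty\}$ at a tangential base point.
It uses the freeness of a suitable quotient of this group, the description of the Galois action on it \cite{Ihara91}, Wickelgren's computation of the nonabelian Kummer map, and a commutator filtration of $\dbU_n(\dbZ/m)$.
The proof below, in \S\S\ref{section on matrices}--\ref{section on proof}, uses none of these and quotes no result from the literature.
Its arithmetic input is the identity
\begin{equation}
\label{product}
\prod_{t^d=\tau}(1-t)=1-\tau,
\end{equation}
for $0\neq\tau\in F^\sep$ and $d$ invertible in $F$, which comes from setting $T=1$ in the factorization of $T^d-\tau$.

The idea is to imitate the Kummer cocycle $g\mapsto gu/u$.
We replace the root $u$ by a finite collection $P$ of roots, and the quotient $u'/u$ by a matrix $D(P,P')\in\dbU_w$; see (\ref{D}).
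Like a quotient, it satisfies $D(P,P')D(P',P'')=D(P,P'')$.
The required cocycle is $g\mapsto D(P,gP)$.

\medskip

The ingredients have a history.
Identity (\ref{product}), which exhibits $1-z$ as a norm, is the basis of Tate's proof.
The exponential matrices of \S\ref{section on matrices} are those of \cite{Wickelgren12} and \cite{Efrat22}.
The radicals $(1-\zeta z^{1/m})^{1/m}$, $\zeta\in\mu_m$, are familiar from the theory of $\ell$-adic polylogarithms, as is the device of discarding words with two letters $y$; see Deligne \cite[\S16]{Deligne89}.
In particular, Nakamura and Wojtkowiak \cite{NakamuraWojtkowiak02}, partly following an idea of Gabber, express the Galois action on polylogarithmic path torsors through the moments of a measure defined by such radicals (see also \cite[\S2.1]{NSW17}).
The entries of our cocycle are two-sided versions of these moments.
What is added here is the two-variable formula (\ref{D}), and the observation that it proves the whole theorem directly.

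Cocycles into $\dbU_n(\dbZ/m)$ are closely tied to the vanishing of Massey products \cite{Dwyer75}.
In mod $p$ Galois cohomology, a nonempty $n$-fold Massey product contains $0$ if $n=3$ (\cite{Matzri14}, \cite{EfratMatzri17}, \cite{MinacTan16}), and for all $n\geq3$ over number fields \cite{HarpazWittenberg23}.
A recent preprint gives counterexamples for $n=4$ and $p$ odd \cite{MinacTanTho26}.
For special words, algebraic arguments based on norms were already known.
Sharifi \cite{Sharifi07} treats $(x\cdots xy)$, and Min\'a\v c and T\^an \cite[\S5]{MinacTan16} also treat $(xyx\cdots x)$, for trivial coefficients $\dbZ/p$.
Lam, Liu, Sharifi, Wake and Wang \cite{LLSWW23} build defining systems from two unipotent blocks and a cocycle with group ring coefficients, and (\ref{D}) has this shape when $y$ occurs once.
Efrat asks in \cite[\S1]{Efrat22} whether further cases can be reached purely algebraically.
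Our construction does this for absolute Galois groups and all words, and in \S\ref{section on Massey} we note that $1-z$ may be replaced in it by any norm.

\section{Partial Unipotent Matrices}
\label{section on matrices}

We keep the notation of the Introduction, and assume that $m$ is prime to $r!$.
Formula (\ref{action}) lets $G$ act by ring automorphisms on the ring $\UT$ of all upper-triangular $(n+1)\times(n+1)$-matrices over $\dbZ/m$.

For $i\leq j$ let $\delta(i,j)$ be the number of letters $y$ in $(a_i\cdots a_{j-1})$.
Let $J_k$ consist of the matrices $M\in\UT$ such that $M_{ij}=0$ whenever $\delta(i,j)<k$.
Since $\delta(i,j)=\delta(i,h)+\delta(h,j)$ for $i\leq h\leq j$, we have $J_kJ_l\subseteq J_{k+l}$.
As $J_0=\UT$, each $J_k$ is a two-sided ideal, and it is clearly $G$-stable.
By definition, $\dbU_w$ is the image of $\dbU_n(\dbZ/m)$ in the ring
\[
\Lambda=\UT/J_2,
\]
in which we compute from now on.
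The diagonal and superdiagonal entries are well defined on $\Lambda$.

Let $X$ be the matrix with $1$ at the entries $(i,i+1)$ for which $a_i=x$, and $0$ elsewhere.
Define $Y$ in the same way, using the letter $y$.
A nonzero entry of $X^k$ requires $k$ consecutive letters $x$, and $Y$ lies in $J_1$.
Therefore
\[
X^{r+1}=0,\qquad Y\Lambda Y=0.
\]
For $\zeta\in\mu_m$ we set
\[
E(\zeta)=\sum_{k=0}^r\frac{(\lambda(\zeta)X)^k}{k!},\qquad L(\zeta)=\lambda(\zeta)Y.
\]

\begin{lem}
\label{E and L}
For $\zeta,\eta\in\mu_m$ and $g\in G$ one has:
\begin{enumerate}
\item[(a)] $E(\zeta)E(\eta)=E(\zeta\eta)$ and $L(\zeta)+L(\eta)=L(\zeta\eta)$.
\item[(b)] ${}^gE(\zeta)=E(g\zeta)$ and ${}^gL(\zeta)=L(g\zeta)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a)\quad Use $\lambda(\zeta\eta)=\lambda(\zeta)+\lambda(\eta)$, the binomial formula, and $X^{r+1}=0$.

(b)\quad We have ${}^gX=\chi(g)X$, ${}^gY=\chi(g)Y$, and $\lambda(g\zeta)=\chi(g)\lambda(\zeta)$.
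\end{proof}

\section{The Matrix $D(P,P')$}
\label{section on frames}

Let $z\in F\setminus\{0,1\}$, and put $R=\{t\in F^\sep\mid t^m=z\}$.
Note that $0,1\notin R$.
A \textsl{frame} is a pair $P=(u,s)$, where $u\in R$ and $s\colon R\to(F^\sep)^\times$ is a map such that
\[
s(t)^m=1-t\qquad\text{for all }t\in R.
\]
The frames form a nonempty finite set.
The group $G$ acts on it continuously by $gP=(gu,{}^gs)$, where $({}^gs)(gt)=g(s(t))$.
Put $v(P)=\prod_{t\in R}s(t)$.
By (\ref{product}) and the definition of the action,
\begin{equation}
\label{v}
v(P)^m=1-z,\qquad v(gP)=g(v(P)).
\end{equation}

For frames $P=(u,s)$ and $P'=(u',s')$ we define
\begin{equation}
\label{D}
D(P,P')=E\Bigl(\frac{u'}u\Bigr)+\sum_{t\in R}E\Bigl(\frac tu\Bigr)\,L\Bigl(\frac{s'(t)}{s(t)}\Bigr)\,E\Bigl(\frac{u'}t\Bigr).
\end{equation}
All the quotients here lie in $\mu_m$.
Clearly $D(P,P)$ is the identity matrix.

\begin{prop}
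\label{properties of D}
Let $P=(u,s)$, $P'=(u',s')$, $P''=(u'',s'')$ be frames, and let $g\in G$.
\begin{enumerate}
\item[(a)] $D(P,P')$ lies in $\dbU_w$, and has the same superdiagonal as
\[
\lambda(u'/u)X+\lambda\bigl(v(P')/v(P)\bigr)Y.
\]
\item[(b)] ${}^gD(P,P')=D(gP,gP')$.
\item[(c)] $D(P,P')D(P',P'')=D(P,P'')$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\theta_t=s'(t)/s(t)$ and $\theta'_t=s''(t)/s'(t)$.

(a)\quad
Each $E(\zeta)$ is unipotent, with the superdiagonal of $\lambda(\zeta)X$.
Hence the summand of index $t$ in (\ref{D}) has zero diagonal, and has the superdiagonal of $L(\theta_t)$.
Finally, $\sum_tL(\theta_t)=L(v(P')/v(P))$.

(b)\quad
By Lemma \ref{E and L}(b), $g$ carries $E(u'/u)$ to $E(gu'/gu)$.
It carries the summand of index $t$ to $E(gt/gu)L(g\theta_t)E(gu'/gt)$, which is the summand of index $gt$ in $D(gP,gP')$.

(c)\quad
Multiply out.
The product of the two sums is zero, because $Y\Lambda Y=0$.
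By Lemma \ref{E and L}(a), the three remaining products are
\begin{align*}
E(u'/u)\cdot E(u''/u')&=E(u''/u),\\
\sum_tE(t/u)L(\theta_t)E(u'/t)\cdot E(u''/u')&=\sum_tE(t/u)L(\theta_t)E(u''/t),\\
E(u'/u)\cdot\sum_tE(t/u')L(\theta'_t)E(u''/t)&=\sum_tE(t/u)L(\theta'_t)E(u''/t).
\end{align*}
Since $L(\theta_t)+L(\theta'_t)=L(s''(t)/s(t))$, they add up to $D(P,P'')$.
\end{proof}

\section{Proof of the Main Theorem}
\label{section on proof}

Choose a frame $P=(u,s)$, and define a continuous map
\[
\rho_P\colon G\to\dbU_w,\qquad \rho_P(g)=D(P,gP).
\]
By Proposition \ref{properties of D}(b),(c),
\[
\rho_P(gh)=D(P,gP)D(gP,ghP)=\rho_P(g)\cdot{}^g\rho_P(h),
\]
so $\rho_P$ is a $1$-cocycle.
If $Q$ is a second frame and $B=D(P,Q)\in\dbU_w$, then likewise
\[
\rho_Q(g)=D(Q,P)D(P,gP)D(gP,gQ)=B^{-1}\cdot\rho_P(g)\cdot{}^gB.
\]
Hence the class $\rho_w^z=[\rho_P]\in H^1(G,\dbU_w)$ does not depend on $P$.

By Proposition \ref{properties of D}(a) and (\ref{v}), the cocycle $\pr_{i,i+1}\circ\rho_P$ is $g\mapsto gu/u$ if $a_i=x$, and is $g\mapsto g(v(P))/v(P)$ if $a_i=y$.
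As $u^m=z$ and $v(P)^m=1-z$, these cocycles represent $(z)_F$ and $(1-z)_F$.

Finally, let $K/F$ be a field extension.
An $F$-embedding $F^\sep\to K^\sep$ identifies the roots of unity and the frames over the two fields, compatibly with the Galois actions and with (\ref{D}).
So the class constructed over $F$ restricts to the one constructed over $K$.
\qed

\begin{rem}
The isomorphism $\lambda$ serves only as a coordinate.
If one regards the entry $(i,i+k)$ as an element of $\mu_m^{\otimes k}$, by means of $\lambda^{\otimes k}$, then the entries of $E(\zeta)$ are $0$ or $\zeta^{\otimes k}/k!$, and those of $L(\zeta)$ are $0$ or $\zeta$.
Thus $\lambda$ disappears from (\ref{D}).
\end{rem}

\begin{exam}
Suppose that $(a_i\cdots a_{j-1})=(x^kyx^l)$.
Then (\ref{D}) gives
\[
\rho_P(g)_{ij}=\frac1{k!\,l!}\sum_{t\in R}
\lambda\Bigl(\frac tu\Bigr)^k\,\lambda\Bigl(\frac{g(s(g^{-1}t))}{s(t)}\Bigr)\,\lambda\Bigl(\frac{gu}t\Bigr)^l.
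\]
These are the moments mentioned in the Introduction.
For $w=(yx)$ and $\rho=\rho_P$, the cocycle condition at the entry $(1,3)$ reads $\rho_{12}\cup\rho_{23}=-\partial\rho_{13}$.
This is Tate's relation, with an explicit cochain.
\end{exam}

\section{Profinite Coefficients}
\label{section on profinite}

Let $\calA$ be a procyclic ring.
Thus $\calA=\varprojlim\dbZ/m$, where $m$ runs over a set of positive integers directed by divisibility.
Assume that these integers are invertible in $F$.
A compatible system of primitive roots of unity gives isomorphisms $\lambda_m\colon\mu_m\to\dbZ/m$ with
\begin{equation}
\label{lambda}
\lambda_{md}(\zeta)\equiv\lambda_m(\zeta^d)\pmod m,\qquad \zeta\in\mu_{md}.
\end{equation}
They identify the additive group $\calA^+$, with its cyclotomic action, with $\varprojlim\mu_m$.
The Kummer element $(z)_F\in H^1(G,\calA^+)$ is represented by $g\mapsto(gu_m/u_m)_m$, for any roots $u_m^m=z$ such that $u_{md}^d=u_m$.
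Let $\dbU_w(\calA)=\varprojlim\dbU_w(\dbZ/m)$ be the group of partial matrices with entries in $\calA$.

\begin{thm}
\label{profinite theorem}
If $r!$ is invertible in $\calA$, then the Main Theorem holds with $\dbU_w(\calA)$ and $\calA^+$ in place of $\dbU_w$ and $\mu_m$.
\end{thm}
\begin{proof}
We indicate the modulus by a subscript, and write $\calP_m$ for the set of frames.
For $P=(u,s)\in\calP_{md}$ put
\[
\bar P=(u^d,\bar s),\qquad \bar s(\tau)=\prod_{t^d=\tau}s(t)^d\quad(\tau\in R_m).
\]
By (\ref{product}), $\bar s(\tau)^m=1-\tau$, so $\bar P\in\calP_m$.
The maps $P\mapsto\bar P$ are $G$-equivariant and form an inverse system, and $v(\bar P)=v(P)^d$.

By (\ref{lambda}), the matrices $E_{md}(\zeta)$ and $L_{md}(\zeta)$ reduce modulo $m$ to $E_m(\zeta^d)$ and $L_m(\zeta^d)$.
Collecting the summands in (\ref{D}) according to the value $\tau=t^d$, we find that $D_{md}(P,P')$ reduces to
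\[
E_m\Bigl(\frac{(u')^d}{u^d}\Bigr)+\sum_{\tau\in R_m}E_m\Bigl(\frac\tau{u^d}\Bigr)
L_m\Bigl(\prod_{t^d=\tau}\frac{s'(t)^d}{s(t)^d}\Bigr)E_m\Bigl(\frac{(u')^d}\tau\Bigr),
\]
which is $D_m(\bar P,\bar P')$.

The set $\calP=\varprojlim\calP_m$ is nonempty, being an inverse limit of nonempty finite sets.
The maps $D_m$ therefore define a continuous map $D\colon\calP\times\calP\to\dbU_w(\calA)$, for which Proposition \ref{properties of D} holds componentwise.
For $(P_m)_m\in\calP$ with $P_m=(u_m,s_m)$, the elements $u_m$ and $v(P_m)$ form compatible systems of roots of $z$ and of $1-z$.
The argument of \S\ref{section on proof} now applies without change.
\end{proof}

The proof also shows that $\rho_w^z$ is compatible with reduction of the coefficients.

\section{Norms and Massey Products}
\label{section on Massey}

We end with two consequences of the proof.
Let $m$ again be invertible in $F$ and prime to $r!$.

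\begin{prop}
\label{norms}
Let $z\in F^\times$, let $f\in F[T]$ be prime to $T^m-z$, and put $b=\prod_{t^m=z}f(t)\in F^\times$.
Then $z$ and $f$ determine a canonical class in $H^1(G,\dbU_w)$ whose projection to the entry $(i,i+1)$ is $(z)_F$ if $a_i=x$, and $(b)_F$ if $a_i=y$.
\end{prop}
\begin{proof}
Define frames by the condition $s(t)^m=f(t)$.
Since $f$ has coefficients in $F$, the group $G$ acts on them as before, and now $v(P)^m=b$.
Nothing else changes in \S\S\ref{section on frames}--\ref{section on proof}.
\end{proof}

\begin{exam}
For $f=-T$ we get $b=-z$.
This gives the variant of the theorem for the pair $(z)_F,(-z)_F$ \cite[Remark 7.3]{Efrat22}.
It also holds with profinite coefficients: in the proof of Theorem \ref{profinite theorem}, replace (\ref{product}) by $\prod_{t^d=\tau}(-t)=-\tau$.
\end{exam}

\begin{cor}
Let $p$ be a prime, and suppose that $F$ contains a root of unity of order $p$.
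Let $z,b\in F^\times$ satisfy $(z)_F\cup(b)_F=0$ in $H^2(G,\dbZ/p)$, and let $0\leq k,l<p$.
Then there is a continuous homomorphism $G\to\dbU_{k+l+1}(\dbZ/p)$ with superdiagonal
\[
\underbrace{(z)_F,\ldots,(z)_F}_{k},\ (b)_F,\ \underbrace{(z)_F,\ldots,(z)_F}_{l}.
\]
\end{cor}
\begin{proof}
We first find $f\in F[T]$ with $b=\prod_{t^p=z}f(t)$.
If $z$ is a $p$th power in $F$, then all the roots $t$ lie in $F$, and we take $f$ to be $b$ at one of them and $1$ at the others.
Otherwise $T^p-z$ is irreducible, and we use the classical fact that $(z)_F\cup(b)_F=0$ if and only if $b$ is a norm from $F(z^{1/p})$ \cite[Ch.\ XIV, Prop.\ 4 and 5]{Serre79}.

Now apply Proposition \ref{norms} with $m=p$ and $w=(x^kyx^l)$.
Here $r=\max(k,l)<p$ and $\dbU_w=\dbU_{k+l+1}(\dbZ/p)$.
The action of $G$ is trivial, so cocycles are homomorphisms.
\end{proof}

By Dwyer's correspondence \cite{Dwyer75}, for $k+l\geq1$ this says that the Massey product of the displayed list is defined and contains $0$.
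For $k\leq1$, compare \cite{Sharifi07} and \cite[\S5]{MinacTan16}.

\end{document}
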